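\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\cmd}{cmd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\kpd}{k.pd}
\DeclareMathOperator{\kid}{k.id}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dc}{\D^{\mathrm c}}
\newcommand{\Dp}{\D^{\mathrm{fg}}_{+}}
\newcommand{\Dm}{\D^{\mathrm{fg}}_{-}}
\newcommand{\Db}{\D^{\mathrm{fg}}_{\mathrm b}}
\newcommand{\LT}{\otimes^{\mathrm L}}
\newcommand{\Ro}{R^{\mathrm o}}
\newcommand{\Rb}{\bar R}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
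\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Notation}[Lemma]{Notation}

\begin{document}
\setlength{\parskip}{6pt}

\title[An elementary proof of the amplitude inequalities]
{An elementary proof of the amplitude inequalities for Differential Graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen proved that a non-zero compact Differential Graded module $L$
over a suitable chain Differential Graded Algebra $R$ satisfies
$\amp L \geq \amp R$. His proof combines depth theory for DG modules with
Roberts' New Intersection Theorem.

This paper gives a short proof which quotes neither. One Koszul complex
replaces the depth theory. One short exact sequence, obtained by cyclically
permuting a $p$-th tensor power, replaces the local Chern characters, Adams
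operations, or perfectoid rings in earlier proofs of the New Intersection
Theorem.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The amplitude of a Differential Graded (DG) module is the distance between
its highest and lowest non-zero homology. Iversen \cite{Iversen} discovered
that, over a local ring, tensoring with a non-zero perfect complex cannot
decrease amplitude. J\o rgensen \cite{J} extended this to Differential Graded
Algebras (DGAs). The purpose here is to give simpler proofs of his theorems
under unchanged hypotheses. Thus $R$ is a chain DGA, not necessarily
commutative, over a local ring $A$, as in Setup \ref{set}.

\medskip\noindent
{\em First main Theorem. }
The principal result of \cite{J} has two forms.

\noindent
{\bf Theorem A. }
{\em If $\amp R<\infty$, then each non-zero $L$ in $\Dc(R)$ has
$\amp L\geq\amp R$.}

\noindent
{\bf Theorem A$'$. }
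{\em If $\amp R<\infty$, then each non-zero $L$ in $\Dp(R)$ with
$\kpd_R L<\infty$ has $\amp L\geq\amp R$.}

\noindent
Both are the case $X=R$ of the inequality \cite[thm.\ 4.1]{J}, which will also
be proved: for $L$ as in either Theorem, and with no condition on $\amp R$,
\begin{equation}\label{eq:main}
  \amp(X\LT_R L)\geq\amp X
  \quad\text{for each non-zero $X$ in $\Db(\Ro)$.}
\end{equation}

\medskip\noindent
{\em Second main Theorem. }
In the dual result, the lower bound is the Cohen-Macaulay defect.

\noindent
{\bf Theorem B. }
{\em If $\amp R<\infty$, then each non-zero $I$ in $\Dm(R)$ with
$\kid_R I<\infty$ has $\amp I\geq\cmd_A R$.}

\medskip\noindent
{\em Comments and connections. }
Already for $R=A$, inequality \eqref{eq:main} is a form of the New
Intersection Theorem, see \cite{FI}. A complete proof therefore has two parts:
a reduction to that theorem, and the theorem itself. Both are simplified here.

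The reduction in \cite{J} uses minimal semi-free resolutions, a criterion for
compactness, an Auslander-Buchsbaum formula for DG modules, a depth inequality
from \cite{Foxby}, and localization of the DGA. The later treatments for
commutative DG rings, \cite{Yang} and \cite{FN}, use derived completion and
duality. The reduction below, Lemma \ref{lem:ends} and Theorem \ref{thm:amp},
uses long exact sequences and Nakayama's Lemma. It works for tensor and Hom
functors at once, so Theorem B does not need the structure result
\cite[prop.\ 5.1]{J}. Two ideas are kept from \cite{J}: the complex
$\HH_0(R)\LT_R L$, and the choice of the prime at which the New Intersection
Theorem is applied. So is the use of completion and a dualizing complex for
Theorem B. Working with Koszul homology in place of depth is in the spirit of
\cite{FI}.

The New Intersection Theorem is due to Peskine and Szpiro \cite{PS} and
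Hochster in equal characteristic, and to Roberts \cite{R1,R2} in mixed
characteristic. Section \ref{sec:frob} follows Roberts' plan: a counterexample
would give an Euler characteristic which is both positive and zero. The
positivity, Lemma \ref{lem:pos}, is his; the Koszul splitting used to prove it
is a known device, see for instance \cite[sec.\ 2]{Ma}. The heavy machinery
has been in the vanishing. Roberts used local Chern characters. Piepmeyer and
Walker \cite{PW}, whose proof is the closest to the present one, used the Adams
operations of Gillet and Soul\'e \cite{GS}, which rest on a $\lambda$-ring
structure on $K$-theory with supports. Proofs through big Cohen-Macaulay
modules rest on perfectoid methods \cite{Andre}.

Here the vanishing follows from the explicit sequence \eqref{eq:cyclic}, which
is checked on a basis. The idea of lifting the Frobenius as a virtual complex
comes from \cite{PW}. Cyclic powers were used by Atiyah \cite{Atiyah} and, for
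complexes with $p$ invertible, in \cite{BMTW}. It is classical that invariants
modulo norms give the Frobenius twist, and related explicit sequences in
characteristic $p$ occur in \cite{V} and \cite{VW}. Applying non-additive
functors to complexes is due to Dold and Puppe \cite{DP}. The observation used
here is that, once a $p$-th root of unity is adjoined, both the invariants and
the norms lift to mixed characteristic, and that nothing more is needed.

The results quoted in the proofs are textbook ones: Cohen's structure theorem,
Hilbert-Samuel polynomials, the Dold-Kan correspondence, Hochster's transfer of
equations from characteristic zero to prime characteristic (a consequence of
Artin approximation), and, for Theorem B only, local duality.

Section \ref{sec:back} fixes notation, and Section \ref{sec:est} contains two
lemmas on DG modules. Section \ref{sec:frob} proves the New Intersection
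Theorem; a reader who takes it as known, as \cite{J} does, can skip that
Section. Theorems A and A$'$ are proved in Section \ref{sec:A}, and Theorem B
in Section \ref{sec:B}.

\section{Background}\label{sec:back}

Local rings are commutative and noetherian, and gradings are homological.

\begin{Setup}\label{set}
Let $(A,\fm,k)$ be a local ring. Let $R$ be a DGA over $A$ such that $R_i=0$
for $i<0$, each $\HH_i(R)$ is finitely generated over $A$, and
$\Rb=\HH_0(R)$ is a non-zero quotient of $A$ under the canonical map.
\hfill$\Box$
\end{Setup}

\begin{Notation}
The derived categories of DG left and right $R$-modules are $\D(R)$ and
$\D(\Ro)$. The objects finitely built from $R$ form $\Dc(R)$. Write $\sup Z$
and $\inf Z$ for the supremum and infimum of $\{i\mid\HH_i(Z)\neq0\}$, and
$\amp Z=\sup Z-\inf Z$. Among the objects with degreewise finitely generated
homology, $\Dp$ consists of those with $\inf Z>-\infty$, and $\Dm$ of those
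with $\sup Z<\infty$; the intersection is $\Db$. Finally,
\begin{gather*}
  \kpd_R L=-\inf\RHom_R(L,k),\qquad \kid_R I=-\inf\RHom_R(k,I),\\
  \cmd_A R=\Kdim_A R-\depth_A R,
\end{gather*}
where $\Kdim_A R=\sup_i(\Kdim_A\HH_i(R)-i)$ and
$\depth_A R=-\sup\RHom_A(k,R)$.
\hfill$\Box$
\end{Notation}

\begin{Remark}\label{rmk:dg}
Modules over $\Rb$ are DG modules through $R\to\Rb$. Two standard
constructions will be used. If $s=\sup Y$ is finite, then truncation gives a
distinguished triangle $\Sigma^s\HH_s(Y)\to Y\to Y''\to$ in which $Y''$
carries the homology of $Y$ below degree $s$. If $L$ is in $\Dp(R)$, then
killing cycles gives a semi-free resolution of $L$ with finitely many basis
elements in each degree and none below degree $\inf L$.
\hfill$\Box$
\end{Remark}

\begin{Notation}
A {\em finite free complex} over a local ring is a bounded complex of finitely
generated free modules. It is {\em minimal} if the matrices of its
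differential have entries in the maximal ideal. Any bounded below complex of
finitely generated free modules is homotopy equivalent to a minimal one.

The Koszul complex on $x=x_1,\dots,x_c$ is $K(x)$, and each $x_i$ annihilates
the homology of $K(x)\otimes Z$. For a single element, $K(x)\otimes Z$ is the
cone of $x\colon Z\to Z$, so there are exact sequences
\begin{equation}\label{eq:koszul}
  0\to\HH_i(Z)/x\HH_i(Z)\to\HH_i(K(x)\otimes Z)
   \to(0:_{\HH_{i-1}(Z)}x)\to0.
\end{equation}
\hfill$\Box$
\end{Notation}

\section{Homological estimates}\label{sec:est}

\begin{Lemma}\label{lem:P}
Let $L$ be non-zero in $\Dp(R)$ with $\kpd_R L<\infty$. Then $\Rb\LT_R L$ is
isomorphic to a non-zero minimal finite free complex over $\Rb$.
\end{Lemma}

\begin{proof}
Resolve $L$ by $E$ as in Remark \ref{rmk:dg}. Then $\Rb\otimes_R E$ is a
bounded below complex of finitely generated free $\Rb$-modules, with the same
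homology as $E$ in degree $\inf L$. So it is homotopy equivalent to a minimal
complex $P\neq0$. The complex $\Hom_{\Rb}(P,k)\cong\RHom_R(L,k)$ has zero
differential, whence $P_i=0$ for $i>\kpd_R L$.
\end{proof}

The next Setup records all that will be used about the functor $-\LT_R L$.

\begin{Setup}\label{set:T}
Let $T\colon\Db(\Ro)\to\D(A)$ be a triangulated functor, and $P$ a non-zero
minimal finite free complex over $\Rb$, such that $T(N)\cong N\otimes_{\Rb}P$
for each finitely generated $\Rb$-module $N$.
\hfill$\Box$
\end{Setup}

\begin{Lemma}\label{lem:ends}
In Setup \ref{set:T}, let $\fp$ be a prime of $A$ for which $P_\fp$ is not
exact. Let $Q$ be a minimal complex over $\Rb_\fp$ homotopy equivalent to
$P_\fp$, with lowest and highest non-zero terms $Q_a$ and $Q_b$. For $Y$ in
$\Db(\Ro)$,
\begin{enumerate}
\item[(i)] $\inf T(Y)_\fp=\inf Y_\fp+a$,
\item[(ii)] $\sup T(Y)_\fp=\sup Y_\fp+b$ if $\HH(Y)_\fp$ has finite length
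over $A_\fp$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a module $N$ there is an isomorphism $T(N)_\fp\cong N_\fp\otimes Q$. This
is zero if $N_\fp=0$. Otherwise, by minimality, its homology in degree $a$
maps onto $(N_\fp/\fp N_\fp)\otimes Q_a\neq0$. Its homology in degree $b$
contains $\operatorname{soc}(N_\fp)\otimes Q_b$, which is non-zero in case
(ii). This settles the case $\amp Y=0$.

Now use induction on $\amp Y$. Applying $T(-)_\fp$ to the triangle of Remark
\ref{rmk:dg} gives a triangle $Z'\to Z\to Z''\to$ for whose outer terms the
Lemma is known. If one of them is zero, there is nothing more to prove.
Otherwise $\inf Z'>\inf Z''$, so the long exact sequence gives
$\inf Z=\inf Z''$. In case (ii) also $\sup Z'>\sup Z''$, so it gives
$\sup Z=\sup Z'$.
\end{proof}

\section{Frobenius base change}\label{sec:frob}

This Section concerns ordinary local rings. Call a finite free complex $F$
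{\em punctual} if its homology has finite length, or equivalently, if $F_\fq$
is contractible for each non-maximal prime $\fq$. In that case put
$\chi(F)=\sum(-1)^i\ell\,\HH_i(F)$, where $\ell$ is length. Then $\Hom(F,F)$
is also punctual, so there is a system of parameters whose members act
null-homotopically on $F$.

Over a ring of prime characteristic $p$, and for $q$ a power of $p$, let
$F^{[q]}$ be the base change of $F$ along $u\mapsto u^q$. This raises all
matrix entries to the $q$-th power. Being punctual and being minimal are
preserved by this operation, by completion, and by base change along finite
local homomorphisms.

\begin{Lemma}\label{lem:pos}
Let $(B,\fn)$ be a local ring of characteristic $p$ and dimension $c$. Let $G$
be a minimal punctual complex over $B$, concentrated in degrees $0,\dots,c$,
with $G_0\neq0$. Then $\chi(G^{[q]})>0$ for $q\gg0$.
\end{Lemma}

\begin{proof}
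The case $c=0$ is clear, so assume $c\geq1$. The module $\HH_0(G^{[q]})$ maps
onto $B/\fn^q$, whose length is eventually a polynomial of degree $c$ in $q$.
It is hence enough to show $\ell\,\HH_i(G^{[q]})=O(q^{c-1})$ for $i\geq1$, and
$B$ can be assumed complete. Note that filtering a finite free complex $W$ by
degrees gives
\begin{equation}\label{eq:length}
  \ell\,\HH_i(W\otimes Z)\leq\sum_j\rank W_j\cdot\ell\,\HH_{i-j}(Z).
\end{equation}

Choose parameters $x_1,\dots,x_c$ which act null-homotopically on $G$, and
write $x^q=x_1^q,\dots,x_c^q$. Each $x_i^q$ acts null-homotopically on
$G^{[q]}$. The cone of a null-homotopic map splits, so $\Sigma^cG^{[q]}$ is a
direct summand of $G^{[q]}\otimes K(x^q)$. By \eqref{eq:length},
\[
  \ell\,\HH_i(G^{[q]})\leq
  \sum_{j=0}^{c}\rank G_j\cdot\ell\,\HH_{i+c-j}(K(x^q)).
\]
So it remains to show $\ell\,\HH_t(K(x^q))=O(q^{c-1})$ for $t\geq1$.

By Cohen's theorem, $B$ is finite over a power series ring
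$\Lambda=\kappa[[x_1,\dots,x_c]]$, with $\kappa$ a coefficient field. Put
$\Lambda_q=\Lambda/(x^q)$ and let $W$ be a finite free resolution of $B$ over
$\Lambda$. Then
\[
  \HH_t(K(x^q))\cong\Tor^\Lambda_t(B,\Lambda_q)
  \cong\HH_t(W\otimes_\Lambda\Lambda_q).
\]
Some non-zero $f$ in $\Lambda$ multiplies $B$ into a free
$\Lambda$-submodule. So $f$ annihilates this Tor module, which by
\eqref{eq:koszul} embeds into
$\HH_t(W\otimes_\Lambda K(f)\otimes_\Lambda\Lambda_q)$. The two homology
modules of $K(f)\otimes_\Lambda\Lambda_q$ both have length
\[
  \ell(\Lambda_q/f\Lambda_q)\leq
  \ell\bigl(\Lambda/(f\Lambda+(x_1,\dots,x_c)^{cq})\bigr)=O(q^{c-1}),
\]
because $\Kdim\Lambda/f\Lambda<c$. Now apply \eqref{eq:length} again.
\end{proof}

\begin{Lemma}\label{lem:zero}
Let $S$ be a local domain, $p$ a prime number, and $\zeta$ an element of $S$
with $1+\zeta+\dots+\zeta^{p-1}=0$. Let $\lambda\neq0$ be a non-unit dividing
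$\zeta-1$, so that $B=S/\lambda S$ has characteristic $p$. Then
\[
  \chi\bigl((B\otimes_S F)^{[q]}\bigr)=0
\]
for each punctual complex $F$ over $S$ and each $q=p^e$ with $e\geq0$.
\end{Lemma}

\begin{proof}
For $q=1$, use the exact sequence
$0\to F\xrightarrow{\lambda}F\to B\otimes F\to0$. The general case follows by
induction if, for each $F$, there are punctual complexes $F'$ and $F''$ over
$S$ and an exact sequence
\begin{equation}\label{eq:lift}
  0\to B\otimes F''\to B\otimes F'\to(B\otimes F)^{[p]}\to0.
\end{equation}
Indeed, this splits in each degree, so it stays exact under $(-)^{[q]}$, and
\[
  \chi\bigl((B\otimes F)^{[pq]}\bigr)
  =\chi\bigl((B\otimes F')^{[q]}\bigr)-\chi\bigl((B\otimes F'')^{[q]}\bigr)=0.
\]

{\em The sequence for modules. }
Let $V$ be a finitely generated free $S$-module, and let $\sigma$ permute the
factors of $V^{\otimes p}$ cyclically. Define subfunctors of $V^{\otimes p}$ by
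\[
  \Phi(V)=\operatorname{Ker}(1-\sigma),\qquad
  \Psi(V)=\operatorname{Im}\Bigl(\,\sum_{i=0}^{p-1}\zeta^i\sigma^i\Bigr).
\]
A basis $(e_j)$ of $V$ gives a basis of $V^{\otimes p}$ consisting of words.
The constant words $e_j^{\otimes p}$ are fixed by $\sigma$, and the others
fall into orbits of size $p$. Let $w$ run through representatives of these
orbits. Then $\Phi(V)$ has a basis consisting of the $e_j^{\otimes p}$ and the
sums $\sum_i\sigma^iw$. Since $\sum_i\zeta^i=0$ and $\zeta^p=1$, the sums
$\sum_i\zeta^i\sigma^iw$ are a basis of $\Psi(V)$.

Both bases stay independent in $B\otimes V^{\otimes p}$, where $\zeta$ becomes
$1$. Hence $B\otimes\Psi(V)$ is naturally a submodule of $B\otimes\Phi(V)$,
and the quotient is free on the $e_j^{\otimes p}$. In this quotient
$(\sum u_je_j)^{\otimes p}=\sum u_j^p\,e_j^{\otimes p}$, so a linear map with
matrix $(u_{ij})$ induces the map with matrix $(u_{ij}^p)$. This gives an
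exact sequence, natural in $V$,
\begin{equation}\label{eq:cyclic}
  0\to B\otimes\Psi(V)\to B\otimes\Phi(V)\to(B\otimes V)^{[p]}\to0.
\end{equation}

{\em The sequence for complexes. }
The Dold-Kan correspondence \cite[secs.\ 8.3 and 8.4]{Weibel} consists of
inverse equivalences $\Gamma$ and $\mathrm N$ between complexes in degrees
$\geq0$ and simplicial modules. Under them, chain homotopic maps correspond to
simplicially homotopic maps. The module $(\mathrm NU)_m$ is $U_m$ modulo the
images of the degeneracy maps, and it is a direct summand of $U_m$. The
functor $\mathrm N$ is exact and commutes with base change.

Shift $F$ into degrees $0,\dots,n$. Apply \eqref{eq:cyclic} to each term of
$\Gamma F$, and then apply $\mathrm N$. The result is \eqref{eq:lift}, with
$F'=\mathrm N\Phi\Gamma F$ and $F''=\mathrm N\Psi\Gamma F$. These complexes
consist of finitely generated free modules.

They are bounded, since they embed into $\mathrm N((\Gamma F)^{\otimes p})$,
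which vanishes in degrees $m>pn$. To see this, recall that $(\Gamma F)_m$ is a
sum of copies of the $F_j$, indexed by the monotone surjections $[m]\to[j]$.
As $j\leq n$, any $p$ such surjections are all constant on some pair
$\{i,i+1\}$. The tensor product of the corresponding summands then lies in the
image of the $i$-th degeneracy map.

Finally, let $\fq$ be a non-maximal prime. The identity of $F_\fq$ is
homotopic to zero, so the same holds for $\Gamma F_\fq$. A simplicial homotopy
is a family of maps subject to identities between composites, so it is
preserved by any functor, additive or not. The functors $\Phi$ and $\Psi$
preserve zero maps and commute with localization. Hence $F'_\fq$ and
$F''_\fq$ are contractible.
\end{proof}

\begin{Theorem}[New Intersection Theorem]\label{thm:nit}
Let $F$ be a minimal punctual complex over a local ring $S$, concentrated in
degrees $0,\dots,n$, with $F_0\neq0$. Then $\Kdim S\leq n$.
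\end{Theorem}

\begin{proof}
Suppose that $d=\Kdim S>n$.

First let the residue field have characteristic $p>0$. The finite free
extension $S[t]/(1+t+\dots+t^{p-1})$ is local, with $t-1$ in its maximal
ideal, because the polynomial reduces to $(t-1)^{p-1}$. Replace $S$ by a
$d$-dimensional quotient domain of this ring, and let $\zeta$ be the image of
$t$. Take $\lambda=\zeta-1$ if $\zeta\neq1$, and any non-zero non-unit
$\lambda$ otherwise. Then $B=S/\lambda S$ has dimension $d-1\geq n$, and Lemma
\ref{lem:pos} for $G=B\otimes F$ contradicts Lemma \ref{lem:zero}.

Otherwise $S$ contains $\mathbb Q$. Hochster's finiteness theorem
\cite[thm.\ 8.4.1]{BH} says the following. If a finite system of polynomial
equations over $\mathbb Z$ has a solution $(x_1,\dots,x_d,y_1,\dots,y_m)$ in a
local ring containing a field, with $x_1,\dots,x_d$ a system of parameters,
then it has such a solution in a local ring of prime characteristic.

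Choose parameters $x_i$ which act null-homotopically on $F$. Apply the theorem
to the equations
\[
  \partial^2=0,\qquad \partial h_i+h_i\partial=x_i\cdot\mathrm{id},\qquad
  u^\nu=\sum_i v_{u,i}\,x_i\ \text{ for each entry $u$ of $\partial$}.
\]
Here $\nu$ is a fixed large integer, and the unknowns are the $x_i$, the
$v_{u,i}$, and the entries of the differential $\partial$ and the homotopies
$h_i$. The new solution is a minimal punctual complex, with the same ranks as
$F$, over a $d$-dimensional local ring of prime characteristic. This has just
been ruled out.
\end{proof}

\section{Amplitude inequalities for compact DG modules}\label{sec:A}

\begin{Theorem}\label{thm:amp}
In Setup \ref{set:T}, each non-zero $X$ in $\Db(\Ro)$ satisfies
\[
  \amp T(X)\geq\amp X.
\]
\end{Theorem}

\begin{proof}
Put $s=\sup X$ and $M=\HH_s(X)$. Lemma \ref{lem:ends}(i) for the prime $\fm$
gives $\inf T(X)=\inf X+\inf P$, so the claim is that
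$\sup T(X)\geq s+\inf P$.

Let $\fp$ be minimal among the primes for which $M_\fp\neq0$ and $P_\fp$ is
not exact; there are such primes, since $\fm$ is one. Take $Q$, $a$, and $b$
as in Lemma \ref{lem:ends}, and note that $a=\inf P_\fp\geq\inf P$. Let
$y_1,\dots,y_r$ generate the annihilator $\fa$ of $M$ in $A$, and let
$z_1,\dots,z_d\in\fp$ give a system of parameters of $S=(A/\fa)_\fp$. The ring
$S$ is a quotient of $\Rb_\fp$, and $S\otimes Q$ is punctual by the choice of
$\fp$. So Theorem \ref{thm:nit} gives
\[
  b\geq a+d.
\]

Consider $Y=K(z)\otimes_A K(y)\otimes_A X$. Its homology is finitely generated
and annihilated by $(y,z)$, so $\HH(Y)_\fp$ has finite length. By
\eqref{eq:koszul}, each factor $K(y_i)$ moves the top homology $M$ up by one
degree. By \eqref{eq:koszul} and Nakayama's Lemma, no factor $K(z_i)$ lowers
the supremum at $\fp$. Hence $\sup Y_\fp\geq s+r$.

On the other hand, $T(Y)$ arises from $T(X)$ by taking the cone of an
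endomorphism $r+d$ times, and each cone raises the supremum by at most one.
With Lemma \ref{lem:ends}(ii), this yields
\[
  \sup T(X)+r+d\ \geq\ \sup T(Y)_\fp\ =\ \sup Y_\fp+b\ \geq\ (s+r)+(a+d).
\]
Thus $\sup T(X)\geq s+a\geq s+\inf P$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and of Theorems A and A$'$]
The DG module $R$ is in $\Dp(R)$ and has $\kpd_R R=0$. So each $L$ in $\Dc(R)$
is in $\Dp(R)$ and has $\kpd_R L<\infty$. In either case, Lemma \ref{lem:P}
therefore supplies $P\cong\Rb\LT_R L$. For an $\Rb$-module $N$,
\[
  N\LT_R L\cong N\LT_{\Rb}(\Rb\LT_R L)\cong N\otimes_{\Rb}P.
\]
Theorem \ref{thm:amp} for $T=-\LT_R L$ is now \eqref{eq:main}. When
$\amp R<\infty$, take $X=R$.
\end{proof}

\section{Amplitude inequality for DG modules of finite $k$-injective
dimension}\label{sec:B}

The following facts from local duality will be used, see
\cite[chp.\ V]{Hartshorne} and \cite[sec.\ 1]{AF}. If $A$ is complete, it has
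a normalized dualizing complex $C$, which is a bounded complex of injective
modules. The functor $(-)^\dagger=\Hom_A(-,C)$ interchanges $\Dm(A)$ and
$\Dp(A)$, and the natural map $Z\to Z^{\dagger\dagger}$ is a
quasi-isomorphism on these categories. Moreover, $k^\dagger\cong k$, and
$\amp R^\dagger=\cmd_A R$ if $\amp R<\infty$. Note that $(-)^\dagger$
interchanges DG left and right $R$-modules.

\begin{proof}[Proof of Theorem B]
Tensoring $A$, $R$, and $I$ with the completion $\widehat A$ preserves Setup
\ref{set}, membership of $\Dm$, and the numbers $\amp I$ and $\cmd_A R$. It
also preserves $\kid_R I$. For this, truncate $I$ so that $I_i=0$ for
$i\gg0$, and resolve $k$ by $E$ as in Remark \ref{rmk:dg}. Each degree of
$\Hom_R(E,I)$ then involves only finitely many basis elements of $E$, so this
complex commutes with the faithfully flat base change. Hence $A$ can be
assumed complete.

Put $L=I^\dagger$, a non-zero object of $\Dp(\Ro)$, and
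$T=\RHom_{\Ro}(L,-)$. For each DG left $R$-module $V$, adjunction gives
\[
  T(V^\dagger)\cong(L\LT_R V)^\dagger\cong\RHom_R(V,L^\dagger)
  \cong\RHom_R(V,I).
\]
Taking $V=k$ shows $\kpd_{\Ro}L=\kid_R I<\infty$. By Lemma \ref{lem:P} for
$\Ro$, there is a non-zero minimal finite free complex $P'\cong L\LT_R\Rb$.
For an $\Rb$-module $N$,
\[
  T(N)\cong\Hom_{\Rb}(P',N)\cong N\otimes_{\Rb}\Hom_{\Rb}(P',\Rb),
\]
so $T$ falls under Setup \ref{set:T}. Taking $V=R$ shows
$T(R^\dagger)\cong I$, and Theorem \ref{thm:amp} gives
\[
  \amp I\geq\amp R^\dagger=\cmd_A R.\qedhere
\]
\end{proof}

\end{document}
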